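\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{Lagrange Interpolation for Non-Monotone Mean Field Games:\\ Equilibria at the Monte Carlo Rate in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomised algorithm which computes an $\eps$-equilibrium of a second order mean field game with smooth bounded data in $C(N+K)^4\eps^{-2-\delta}$ operations, for any $\delta>0$. Here $N$ is the state dimension, $K$ is the number of expectations through which the players interact, and $C$ depends on neither. We assume no monotonicity, potential structure, uniqueness or short horizon. The players' expected cost at the output exceeds that of the cheapest equilibrium by at most $\eps$. The exponent $2$ cannot be lowered.
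\end{abstract}

\section{Introduction}

In this paper, we ask how much work is needed to find an equilibrium of a mean field game which satisfies no structure condition. The players interact through the expectation of a function $\varphi:\RR^N\to\RR^K$, so that an equilibrium is a solution of
\begin{align}
&\partial_tu+\tfrac12\Delta u+H(x,\nabla u,z_t)=0,\qquad u(T,x)=g(x,z_T),\label{eq:HJB}\\
&dX_t=\partial_pH\big(X_t,\nabla u(t,X_t),z_t\big)\,dt+dB_t,\qquad X_0\sim\mu_0,\label{eq:SDE}\\
&z_t=\EE\varphi(X_t),\qquad t\in[0,T].\label{eq:fix}
\end{align}
Here $B$ is a Brownian motion in $\RR^N$ and $\mu_0$ is any probability measure. A player who controls a drift $\beta(x,\alpha,z)$ and pays a running cost $\ell(x,\alpha,z)$ has the Hamiltonian $H=\min_\alpha\{\beta\cdot p+\ell\}$ and the value function $u$. Such systems go back to Lasry \& Lions \cite{LL} and Huang, Malham\'e \& Caines \cite{HMC}. Solutions exist in great generality, but the proof uses a topological fixed point theorem, and there may be many of them.

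The usual convergence results for algorithms rest on further structure. Achdou, Camilli \& Capuzzo-Dolcetta \cite{ACC} analyse finite differences for monotone couplings. Cardaliaguet \& Hadikhanloo \cite{CH} show that fictitious play accumulates at equilibria in potential games, and Lavigne \& Pfeiffer \cite{LP} obtain rates when the potential is convex. Submodular games are treated in \cite{DFFN}. The method of Chassagneux, Crisan \& Delarue \cite{CCD} handles long horizons, provided that there is a regular decoupling field on the space of measures. In high dimension, the estimates available for neural network methods, such as \cite{HHL}, are conditional on the success of the training.

There are also reasons to expect the general problem to be hard. Finite state mean field games are PPAD-hard \cite{YGH}, and finding an approximate fixed point of a Lipschitz map takes a number of evaluations exponential in the dimension \cite{HPV}. One can search over a grid of values of the aggregate $z$, as is done for static games in \cite{CKRW}, but here the cost would be exponential in $K$ and in the number of time points. To our knowledge, it has been open whether \eqref{eq:HJB}--\eqref{eq:fix} can be solved, without a structure condition, at a cost polynomial in $N$, $K$ and $1/\eps$. We show that for smooth data it can, and that the dependence on $\eps$ is almost that of computing a single expectation. We know of no earlier bound of this order even for monotone games.

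Our starting point is the Lagrange interpolation method of Crisan \& McMurray \cite{CM} for McKean--Vlasov SDEs, which follows a Taylor method of Chaudru de Raynal \& Garc\'ia Trillos \cite{CG}. Their observation is that the nonlinearity is carried by the path $t\mapsto\EE\varphi(X_t)$, which is smooth although $X$ is not. Replacing this path by an interpolating polynomial leaves a classical problem with time dependent coefficients. In \cite{CM} the polynomial is built from past values, so the algorithm marches forward. This is impossible in a game, where the drift depends on the future of $z$. We use interpolation instead to isolate the part of $z$ which can cause non-uniqueness. Once a bounded number of interpolation values is prescribed, the rest of the path is found by a contraction. What remains is a smooth equation in a dimension which does not depend on $N$, $K$ or $\eps$, and a second interpolation makes it a polynomial problem.

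Several other ideas are borrowed. Splitting an equation into a contraction and a finite dimensional problem is the Lyapunov--Schmidt method, in the form given by Cesari \cite{Ces}. We find the relevant directions in $\RR^K$ by sampling, as in Frieze, Kannan \& Vempala \cite{FKV}. That only few directions matter is close in spirit to low complexity decompositions of Gibbs measures \cite{Eld}. For a given $z$, we use a variant of the multilevel Picard method \cite{EHJK,HJK}.

\subsection{Lagrange interpolation}

Vectors carry the Euclidean norm $|\cdot|$, and derivatives are normed as multilinear maps. We write $\|\psi\|$ for the supremum norm and $\|\psi\|_{C^r}=\max_{j\le r}\|D^j\psi\|$. Let $L_m$ denote Lagrange interpolation at the $m$ Chebyshev points of an interval, and set $\Lambda_m=1+\log m$. The bound on the Lebesgue constant and Jackson's theorem \cite{Riv} give
\begin{equation}\label{eq:lag}
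\|L_m\psi\|\le\Lambda_m\|\psi\|,\qquad \|\psi-L_m\psi\|\le C_r\Lambda_m\,m^{-r}\|\psi\|_{C^r}.
\end{equation}
In the first bound only the values at the nodes matter. By duality, both bounds hold for vector valued $\psi$ with the same constants. On a cube in $\RR^n$, interpolating one variable at a time gives
\begin{equation}\label{eq:tensor}
\|L_M^{\otimes n}\psi\|\le\Lambda_M^n\|\psi\|,\qquad \|\psi-L_M^{\otimes n}\psi\|\le C_{r,n}\Lambda_M^n\,M^{-r}\|\psi\|_{C^r}.
\end{equation}

\subsection{Outline \& Main Results}

Let $\Z=C([0,T];\RR^K)$. For $z\in\Z$, let $u^z$ and $X^z$ solve \eqref{eq:HJB} and \eqref{eq:SDE}, with \eqref{eq:fix} dropped. We call this the \emph{decoupled problem}, and we define
\[
\Phi(z)_t:=\EE\varphi(X^z_t),\qquad \J(z):=\int u^z(0,x)\,\mu_0(dx).
\]
Thus $\Phi(z)$ is the aggregate produced by players who respond optimally to the forecast $z$, and $\J(z)$ is their expected cost.

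\begin{definition}
A path $z\in\Z$ is an \emph{equilibrium} if $\Phi(z)=z$, and an \emph{$\eps$-equilibrium} if $\|\Phi(z)-z\|\le\eps$. We write $\J_*$ for the infimum of $\J$ over all equilibria.
\end{definition}

We now describe the reduction. Fix integers $k$ and $q$. Let $s_1,\dots,s_k$ be the Chebyshev points of $[0,T]$, and let $\ell_1,\dots,\ell_k$ be the Lagrange basis polynomials. Set $Y_t=\xi+B_t$, where $\xi\sim\mu_0$ is independent of $B$. For each $j$, draw $q$ independent copies of $\varphi(Y_{s_j})$. Let $\Pi_0$ be the orthogonal projection of $\RR^K$ onto the span of these $kq$ vectors, and let $(e_i)$ be an orthonormal basis of this span. We define
\[
R\psi:=\big(e_i\cdot\psi(s_j)\big)_{i,j}\in\RR^n,\qquad Sa:=\sum_{i,j}a_{ij}\,\ell_j\,e_i\in\Z,\qquad \Pi:=SR=\Pi_0L_k,
\]
where $n\le n_*:=k^2q$. We give $\RR^n$ the maximum norm $|\cdot|_\infty$, so that $\|R\|\le1$ and $\|S\|\le\Lambda_k\sqrt{kq}$. We will choose $k$ and $q$ so that $(1-\Pi)\Phi$ is a contraction with high probability. Then, for each $a\in\RR^n$, there is a unique path $z(a)$ with
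\begin{equation}\label{eq:za}
z(a)=Sa+(1-\Pi)\Phi(z(a)).
\end{equation}
We set $G(a):=R\Phi(z(a))$ and $J(a):=\J(z(a))$. Equation \eqref{eq:za} can be written as
\begin{equation}\label{eq:res}
z(a)-\Phi(z(a))=S\big(a-G(a)\big),
\end{equation}
so it remains to find a fixed point of $G$. We look for it in the cube $\Q=[-A_0,A_0]^n$, where $A_0$ bounds $|\varphi|$. The parameters $\eta,m,M,\sigma$ below are fixed in Section \ref{sec:proof}, and all estimates of $\Phi$ and $\J$ are provided by Lemma \ref{lem:solver}.

\begin{algorithm}[H]
\caption{Inner iteration at a point $a\in\Q$}\label{alg:inner}
\begin{algorithmic}[1]
\State Set $z^0=0$ and $i_0=\lceil\log_2(1/\eta)\rceil$.
\For{$0\le i<i_0$}
\State Estimate $\Phi(z^i)$ to accuracy $\eta$ at the $m$ Chebyshev points of $[0,T]$.
\State Let $\widehat\Phi^i$ be the Lagrange polynomial through these estimates.
\State Set $z^{i+1}=Sa+(1-\Pi)\widehat\Phi^i$.
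\EndFor
\State Return $\hat z(a)=z^{i_0}$, with estimates of $R\Phi(z^{i_0})$ and $\J(z^{i_0})$ to accuracy $\eta$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{Equilibrium search}\label{alg:main}
\begin{algorithmic}[1]
\State Draw the $kq$ samples and construct $R$, $S$ and $\Pi$.
\State Run Algorithm \ref{alg:inner} at the $M^n$ points of the Chebyshev grid of $\Q$.
\State Interpolate the resulting estimates by polynomials $\widehat G$ and $\widehat J$ on $\Q$.
\State By bisection, find a point $\hat a\in\Q$ within $\sigma$ of a point which minimises $\widehat J$, up to $\sigma$, over the set $\mathcal A=\{a\in\Q:|\widehat G(a)-a|_\infty\le\sigma\}$.
\State Run Algorithm \ref{alg:inner} at $\hat a$ and output $\hat z(\hat a)$.
\end{algorithmic}
\end{algorithm}

We work in the real number model. One operation is an arithmetic operation, a comparison, an evaluation of an elementary function, or a draw from the uniform law, the Gaussian law or $\mu_0$. An evaluation of a component of $H$, $g$ or $\varphi$, or of one of their partial derivatives of order at most two, also counts as one operation.

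\begin{assumption}\label{ass}
The data are smooth, and there are positive constants $(A_j)_{j\ge0}$ such that:
\begin{itemize}
\item[(A1):] $\|D^jH\|,\ \|D^jg\|,\ \|D^j\varphi\|\le A_j$ for all $j\ge0$;
\item[(A2):] $\|\Delta\varphi\|\le A_2$.
\end{itemize}
\end{assumption}

Our main result is the following.

\begin{theorem}\label{th:main}
Let Assumption \ref{ass} hold, and let $T,\delta>0$. Equilibria exist and $\J_*$ is attained. For every $\eps\in(0,1)$, the parameters of Algorithm \ref{alg:main} can be chosen so that it uses at most
\[
C\,(N+K)^4\,\eps^{-2-\delta}
\]
operations and, with probability at least $3/4$, outputs a polynomial path $z$ with
\[
\|\Phi(z)-z\|\le\eps\qquad\text{and}\qquad\J(z)\le\J_*+\eps .
\]
The constant $C$ depends only on $T$, $\delta$ and $(A_j)$. In particular, it does not depend on $N$, $K$ or $\mu_0$.
\end{theorem}

The exponent $2$ cannot be lowered, and no fixed finite amount of smoothness would suffice.

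\begin{proposition}\label{prop:lower}
Consider randomised algorithms which succeed with probability at least $3/4$, and let $\eps$ be small.
\begin{enumerate}
\item There are data satisfying Assumption \ref{ass}, with $N=K=1$, such that finding an $\eps$-equilibrium for every $\mu_0$ requires at least $c\,\eps^{-2}$ operations.
\item Fix $r\ge2$ and $N=K$. There are constants $A_0,\dots,A_r$ such that, if \textup{(A1)} is imposed only for $j\le r$, then achieving both inequalities of Theorem \ref{th:main} requires at least $c\,\eps^{-K/r}$ operations in the worst case.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item Quadratic Hamiltonians are covered. Suppose that the bounds on $H$ hold on each set $\{|p|\le\rho\}$, with constants depending on $\rho$, and that $|\partial_xH|\le A(1+|p|)$. Replace $p$ in $H$ by $p\,\chi(|p|^2)$, where $\chi$ is a cutoff with values in $[0,1]$. For the modified Hamiltonian, differentiating \eqref{eq:HJB} gives
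\[
\nabla u(t,x)=\EE\Big[\nabla_x g(X_T,z_T)+\int_t^T\partial_xH\,ds\ \Big|\ X_t=x\Big].
\]
By Gronwall's inequality, $1+|\nabla u|\le(1+A_1)e^{AT}$, so a large cutoff does not change the solution. Similarly, the dependence on $z$ may be cut off outside the ball of radius $A_0+1$, in which all $\eps$-equilibria take their values.
\item The accuracy is measured by the residual. By Lemma \ref{lem:reg} and the Arzel\`a--Ascoli theorem, $\eps$-equilibria approach the set of equilibria as $\eps\to0$. We claim no rate for this distance.
\item The constant $C$ is very large, since our bound is at least exponential in $n_*$, which grows quickly with $T$ and the $A_j$. The theorem is a statement about complexity, and we report no numerical experiments. It does not cover local couplings, common noise or degenerate diffusions, and we do not know whether $\delta$ can be removed.
\end{enumerate}
\end{remark}

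\section{Preliminary results}

From now on, constants depend only on $T$, $(A_j)$ and, where these appear, $\delta$ and the order of differentiation. We call a map between Banach spaces \emph{regular} if it is infinitely Fr\'echet differentiable and each derivative of positive order is bounded by such a constant. Compositions of regular maps are regular.

\begin{lemma}\label{lem:fp}
Let $F:\mathcal X\times\mathcal Y\to\mathcal Y$ be regular, with $\|D_yF\|\le1/2$. Then the unique solution $y(x)$ of $y=F(x,y)$ is a regular function of $x$.
\end{lemma}

\begin{proof}
Smoothness follows from the implicit function theorem. Differentiating the equation $j$ times expresses $(1-D_yF)D^jy$ through derivatives of $F$ and derivatives of $y$ of orders $1,\dots,j-1$. As $\|(1-D_yF)^{-1}\|\le2$, the bounds follow by induction.
\end{proof}

The next lemma collects the estimates on the decoupled problem. It is proved in Appendix \ref{app:A}. We write $\Sigma_t=\EE[\varphi(Y_t)\varphi(Y_t)^\top]$.

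\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item For $z\in\Z$, equation \eqref{eq:HJB} has a unique bounded classical solution with bounded gradient, and $\|D_x^ju^z\|\le C_j$ for all $j\ge0$.
\item The maps $\Phi:\Z\to C^1([0,T];\RR^K)$ and $\J:\Z\to\RR$ are regular. Moreover, $\|\Phi(z)\|\le A_0$ and $\|\Phi(z)\|_{C^1}\le C$.
\item For any orthogonal projection $\Pi_0$ of $\RR^K$, any $t\in[0,T]$ and any $z,z'\in\Z$,
\[
\big|(1-\Pi_0)(\Phi(z)_t-\Phi(z')_t)\big|\le C\,\big\|(1-\Pi_0)\Sigma_t(1-\Pi_0)\big\|^{1/2}\,\|z-z'\|.
\]
\item Let $r\ge0$. If $z\in C^r$ and $\|z^{(i)}\|\le\Gamma N^i$ for $i\le r$, then $\Phi(z)\in C^{r+1}$ and $\|\Phi(z)^{(i)}\|\le\Gamma'N^i$ for $i\le r+1$. Here $\Gamma'$ depends only on $\Gamma$, $r$, $T$ and $(A_j)$.
\end{enumerate}
\end{lemma}

The cost of solving the decoupled problem is bounded in Appendix \ref{app:B}, where we prove the following.

\begin{lemma}\label{lem:solver}
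Let $z\in\Z$ be a path which can be evaluated at any time in $\omega$ operations. Let $\tau\in[0,T]$ and $\eta,\mathsf p\in(0,1/2)$. With probability at least $1-\mathsf p$, one can estimate $\Phi(z)_\tau$ and $\J(z)$ to accuracy $\eta$, using at most
\[
C\big((N+K)^2+\omega\big)\,\eta^{-2-\delta/4}\log^2(1/\mathsf p)
\]
operations.
\end{lemma}

We can now justify the reduction.

\begin{lemma}[Contraction]\label{lem:contr}
There are $k$ and $q$, depending only on $T$ and $(A_j)$, such that with probability at least $7/8$,
\begin{equation}\label{eq:contr}
\|(1-\Pi)(\Phi(z)-\Phi(z'))\|\le\tfrac14\|z-z'\|\qquad\text{for all }z,z'\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\Phi(z)-\Phi(z')$, and split
\[
(1-\Pi)\psi=(\psi-L_k\psi)+L_k(1-\Pi_0)\psi .
\]
By \eqref{eq:lag} and part 2 of Lemma \ref{lem:reg}, the first term is at most $C\Lambda_kk^{-1}\|z-z'\|$. We fix $k$ so that $C\Lambda_kk^{-1}\le1/8$.

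Let $\widehat\Sigma_j$ be the average of $\varphi\varphi^\top$ over the $q$ samples drawn at time $s_j$. The Hilbert--Schmidt norm of $\varphi\varphi^\top$ is at most $A_0^2$, so
\[
\EE\sum_{j=1}^k\|\widehat\Sigma_j-\Sigma_{s_j}\|_{HS}^2\le kA_0^4/q .
\]
By Markov's inequality, with probability at least $7/8$ we have $\|\widehat\Sigma_j-\Sigma_{s_j}\|\le A_0^2(8k/q)^{1/2}$ for all $j$. Since $(1-\Pi_0)\widehat\Sigma_j=0$, the same bound holds for $\|(1-\Pi_0)\Sigma_{s_j}(1-\Pi_0)\|$. Part 3 of Lemma \ref{lem:reg} then gives
\[
\|L_k(1-\Pi_0)\psi\|\le C\Lambda_kA_0(8k/q)^{1/4}\|z-z'\|.
\]
We fix $q$ so that the factor on the right is at most $1/8$.
\end{proof}

\begin{lemma}[The reduced problem]\label{lem:red}
Suppose that \eqref{eq:contr} holds.
\begin{enumerate}
\item The maps $a\mapsto z(a)$, $G$ and $J$ are regular, and $G$ takes values in $\Q$.
\item The equilibria are exactly the paths $z(a)$ with $G(a)=a$. They exist, and $\J_*$ is attained.
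\item For $a\in\Q$ and every $r$, we have $\|z(a)\|\le C$ and $\|\Phi(z(a))\|_{C^r}\le C_rN^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norms of $S$, $R$ and $\Pi$ are bounded by constants. Part 1 therefore follows from Lemma \ref{lem:fp}, applied to \eqref{eq:za}, and from part 2 of Lemma \ref{lem:reg}.

If $G(a)=a$, then $z(a)$ is an equilibrium by \eqref{eq:res}. Conversely, an equilibrium $z$ solves \eqref{eq:za} with $a=Rz$. Hence $z=z(a)$ and $G(a)=Rz=a$. The fixed points of $G$ form a compact set, which is non-empty by Brouwer's theorem. This proves part 2.

For $a\in\Q$, the right hand side of \eqref{eq:res} is a polynomial in $t$ of degree less than $k$, bounded by a constant. By Markov's polynomial inequality, all its derivatives are bounded by constants. So $\|z(a)\|\le C$, and bounds of the form $CN^i$ on the derivatives of $\Phi(z(a))$ up to order $r$ give bounds of the same form for $z(a)$. Part 4 of Lemma \ref{lem:reg} then gives such bounds for $\Phi(z(a))$ up to order $r+1$. Part 3 follows by induction.
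\end{proof}

Finally, we quote the algebraic result used in the search.

\begin{theorem}[Renegar {\cite[Theorem 1.1]{Ren}}]\label{th:ren}
In the real number model, one can decide whether $s\ge2$ polynomial inequalities of degree at most $d\ge2$ in $n$ real variables have a common solution, using $(sd)^{O(n)}$ arithmetic operations and comparisons.
\end{theorem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The first assertion is part 2 of Lemma \ref{lem:red}, since \eqref{eq:contr} holds for some choice of samples.

\begin{remark}
The order in which the parameters are chosen is essential. We fix $k$ and $q$, and hence $n_*$, by Lemma \ref{lem:contr}, which needs only one derivative in time. The order of smoothness $r$ is chosen afterwards, much larger than $n_*/\delta$. A grid with $\eta^{-1/r}$ points along each axis of $\Q$ then has only $\eta^{-n/r}$ points.
\end{remark}

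For an integer $r\ge1$, a large constant $m_0\ge k$ and a small constant $c_0$, we set
\[
\eta=\frac{c_0\,\eps}{\log^{n_*+1}(3N/\eps)},\qquad m=\max\{m_0,\lceil N\eta^{-1/r}\rceil\},\qquad M=\lceil\eta^{-1/r}\rceil .
\]
The algorithm makes at most $\mathsf n=(M^{n}+1)(i_0m+k)$ calls to Lemma \ref{lem:solver}. Each call uses fresh random numbers and the failure probability $\mathsf p=1/(8\mathsf n)$. Thus, with probability at least $3/4$, inequality \eqref{eq:contr} holds and every call succeeds. We estimate the error on this event.

\subsection{Error of the inner iteration}

Let $a\in\Q$, and put $\psi=\Phi(z^i)-\Phi(z(a))$. By \eqref{eq:za},
\[
z^{i+1}-z(a)=(1-\Pi)\Big[\psi+(L_m-1)\psi+(L_m-1)\Phi(z(a))+\big(\widehat\Phi^i-L_m\Phi(z^i)\big)\Big].
\]
We bound the first term by \eqref{eq:contr}. For the other three we use \eqref{eq:lag}, together with part 2 of Lemma \ref{lem:reg}, part 3 of Lemma \ref{lem:red} and the accuracy of the calls, respectively. This gives
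\[
\|z^{i+1}-z(a)\|\le\Big(\frac14+\frac{C\Lambda_m}{m}\Big)\|z^i-z(a)\|+C\Lambda_m\big(N^rm^{-r}+\eta\big).
\]
We choose $m_0$ so that the first factor is at most $1/2$ for all $m\ge m_0$. Since $N^rm^{-r}\le\eta$, $2^{-i_0}\le\eta$ and $\|z(a)\|\le C$, we obtain
\begin{equation}\label{eq:inner}
\|\hat z(a)-z(a)\|\le C\Lambda_m\eta .
\end{equation}
As $\Phi$ and $\J$ are Lipschitz, Algorithm \ref{alg:inner} also returns $G(a)$ and $J(a)$ up to an error $C\Lambda_m\eta$.

\subsection{Error of the search}

By \eqref{eq:tensor}, part 1 of Lemma \ref{lem:red} and the bound $M^{-r}\le\eta$, there is a constant $C_*\ge1$ such that
\begin{equation}\label{eq:sur}
\sup_{\Q}|\widehat G-G|_\infty+\sup_{\Q}|\widehat J-J|\le\sigma:=C_*\Lambda_M^{n}\Lambda_m\eta .
\end{equation}
Both $\Lambda_M$ and $\Lambda_m$ are at most $C\log(3N/\eta)$. Hence $\sigma/\eps$ can be made as small as we wish, uniformly in $N$ and $\eps$, by decreasing $c_0$.

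Let $a_*$ be a fixed point of $G$ with $J(a_*)=\J_*$. By \eqref{eq:sur}, $a_*\in\mathcal A$. For a real number $y$ and a closed box $\Q'\subset\Q$, consider the system
\begin{equation}\label{eq:sys}
a\in\Q',\qquad|\widehat G(a)-a|_\infty\le\sigma,\qquad\widehat J(a)\le y .
\end{equation}
It consists of $4n+1$ polynomial inequalities of degree at most $nM$, so Theorem \ref{th:ren} applies. We first take $\Q'=\Q$. Since $|\widehat J|\le C$ on $\Q$, bisection finds a level $y\le\min_{\mathcal A}\widehat J+\sigma$ for which \eqref{eq:sys} is solvable. We then halve the box repeatedly, always keeping a half on which \eqref{eq:sys} is solvable, until all its sides are at most $\sigma$. Let $\hat a$ be a corner of the last box, and let $a'$ be a solution of \eqref{eq:sys} in that box. (If $n=0$, there is nothing to search.)

Using \eqref{eq:sur} and the Lipschitz continuity of $G$ and $J$, we get
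\[
|G(\hat a)-\hat a|_\infty\le|\widehat G(a')-a'|_\infty+C\sigma\le C\sigma,\qquad J(\hat a)\le\widehat J(a')+C\sigma\le\widehat J(a_*)+C\sigma\le\J_*+C\sigma .
\]
By \eqref{eq:res} and \eqref{eq:inner}, the output $z=\hat z(\hat a)$ satisfies
\[
\|\Phi(z)-z\|\le C\sigma,\qquad\J(z)\le\J_*+C\sigma .
\]
We fix $c_0$ so that $C\sigma\le\eps$.

\subsection{Number of operations}

The numbers of iterations and bisections are fixed in advance, so the following count also holds when a call fails. Each $z^i$ is a polynomial of degree less than $m$. It is formed in $CKm^2$ operations and evaluated in $\omega\le CKm$ operations. Since $m\le CN\eta^{-1/r}$ and $M\le2\eta^{-1/r}$, all runs of Algorithm \ref{alg:inner} together cost at most
\[
C\,\mathsf n\,\big((N+K)^2+Km\big)\eta^{-2-\delta/4}\log^2(8\mathsf n)\le C(N+K)^3\,\eta^{-2-\delta/4-(n_*+2)/r}\log^3(3N/\eta).
\]
Constructing $\Pi$ costs $C(N+K)$ operations. The search uses $C\log(2/\eta)$ decisions. By Theorem \ref{th:ren}, forming $\widehat G$ and $\widehat J$ and carrying out the search cost at most $CM^{c_1n_*}\log(2/\eta)$ operations, where $c_1$ is an absolute constant. We choose
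\[
r\ge\max\{4(n_*+2)/\delta,\ c_1n_*\},
\]
which depends only on $n_*$ and $\delta$. The total is then at most $C(N+K)^3\eta^{-2-\delta/2}\log^3(3N/\eta)$. Finally, we insert the value of $\eta$ and bound the resulting power of $\log(3N/\eps)$ by $CN\eps^{-\delta/2}$. This gives $C(N+K)^4\eps^{-2-\delta}$. \qed

\section{Examples}

The first example illustrates Assumption \ref{ass}. The other two prove Proposition \ref{prop:lower}.

\subsection{Example 1}

Consider the Hamiltonian $-\frac12|p|^2+\EE\,\kappa(x-X_t)$, with the kernel $\kappa(x)=\sum_jc_j\cos(\omega_j\cdot x)$, where the sum is finite and the $c_j$ have arbitrary signs. Put
\[
\varphi(x)=\big(|c_j|^{1/2}\cos(\omega_j\cdot x),\ |c_j|^{1/2}\sin(\omega_j\cdot x)\big)_j .
\]
The coupling equals $\varphi(x)^\top\Xi\,z_t$, where $\Xi$ is a diagonal matrix of signs. By Remark \ref{rem:main}, Theorem \ref{th:main} applies with $g=0$. Its constant is controlled by the sums $\sum_j|c_j|(1+|\omega_j|)^i$, $i\ge0$, whatever the dimension and the number of terms. Negative coefficients reward clustering and break monotonicity. A single negative term gives the interaction of the Kuramoto game \cite{CCS}.

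\subsection{Example 2}

Let $N=K=1$, $H=g=0$ and $\varphi=\cos$. For $\eps\le1/4$, let $\mu_0^\pm=(\frac12\pm\eps)\delta_0+(\frac12\mp\eps)\delta_\pi$. Then $\Phi(z)_0=\pm2\eps$, so the sign of $z_0$ identifies $\mu_0^\pm$ whenever $z$ is an $\eps$-equilibrium. By Pinsker's inequality, the laws of $\mathsf n$ samples from the two measures are within $C\eps\sqrt{\mathsf n}$ in total variation. Success with probability $3/4$ requires this distance to be at least $1/2$. This proves part 1 of Proposition \ref{prop:lower}.

\subsection{Example 3}

Let $N=K$, $T=1$, $\mu_0=\delta_0$ and $\varphi(x)=(\sin x_i)_i$. Let $H=-\frac12|p|^2$, cut off as in Remark \ref{rem:main}. The function $\Theta(\theta)=\log\EE e^{\theta\sin B^1_1}$ is strictly convex, and $\Theta'$ is a diffeomorphism of $\RR$ onto $(-1,1)$. Choose $\vartheta\in C_b^\infty(\RR)$ with $\Theta'(\vartheta(y))=y$ for $|y|\le1/2$. For a smooth function $\psi$, set
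\[
g(x,y)=\sum_{i=1}^K\big[\Theta(\vartheta(y_i))-\vartheta(y_i)\sin x_i\big]+\psi(y).
\]
The function $e^{-u^z}$ solves the backward heat equation, and the law of $X^z$ is Wiener measure with a density proportional to $e^{-g(B_1,z_T)}$. So $\Phi(z)$ depends only on $y=z_T$, and
\[
\J(z)=\psi(y),\qquad\Phi(z)_T=\big(\Theta'(\vartheta(y_i))\big)_i .
\]
Every $y\in[-\frac12,\frac12]^K$ is therefore the terminal value of an equilibrium with cost $\psi(y)$.

Divide this cube into $\lfloor\eps^{-1/r}\rfloor^K$ equal cubes. Let $\psi\le0$ be a rescaled bump with minimum $-2\eps$, supported in the interior of one of them. Its derivatives up to order $r$ are bounded independently of $\eps$. A successful output has $\psi(z_T)\le-\eps$, so $z_T$ lies in the chosen cube.

Fix the random numbers of an algorithm which makes at most $\mathsf n$ evaluations, and run it with $\psi=0$. Its evaluation points and its output meet the interiors of at most $\mathsf n+1$ cubes. If the bump lies in any other cube, the run is unchanged and the algorithm fails. Averaging over the cubes and the random numbers gives $\mathsf n+1\ge\frac34\lfloor\eps^{-1/r}\rfloor^K$. This proves part 2 of Proposition \ref{prop:lower}.

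\appendix

\section{Derivative estimates for the decoupled problem}\label{app:A}

In this section, we prove Lemma \ref{lem:reg}. Let $P_sf(x)=\EE f(x+B_s)$. For bounded $f$ with values in any Euclidean space,
\begin{equation}\label{eq:bismut}
DP_sf(x)\,h=s^{-1}\,\EE\big[f(x+B_s)\,(h\cdot B_s)\big],\qquad\text{so that}\qquad\|DP_sf\|\le s^{-1/2}\|f\|.
\end{equation}
This bound does not depend on the dimension.

\subsection{The value function}

Let $\mathcal Y=C_b([0,T]\times\RR^N;\RR^N)$, with the norm $\sup_{t,x}e^{-\lambda(T-t)}|v(t,x)|$. For $z\in\Z$, $h\in\RR^N$ and $v\in\mathcal Y$, define
\[
F(z,h,v)(t,\cdot)=P_{T-t}\big[\nabla_xg(\cdot+h,z_T)\big]+\int_t^T\nabla P_{s-t}\big[H(\cdot+h,v(s,\cdot),z_s)\big]\,ds .
\]
By (A1) and Taylor's formula, the expressions in square brackets are regular functions of $(z,h,v)$ with values in spaces of bounded continuous functions. By \eqref{eq:bismut}, $F$ is regular and
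\[
\|D_vF\|\le A_1\int_0^\infty s^{-1/2}e^{-\lambda s}\,ds=A_1\sqrt{\pi/\lambda}.
\]
We fix $\lambda=4\pi A_1^2$. By Lemma \ref{lem:fp}, the fixed point $v^{z,h}$ is a regular function of $(z,h)$, and it is bounded by $A_1+2A_0\sqrt T$.

Put $v^z=v^{z,0}$. By uniqueness, $v^{z,h}(t,x)=v^z(t,x+h)$. Regularity in $h$ therefore says that the derivatives $D^j_xv^z$ are continuous and bounded by constants. Define
\begin{equation}\label{eq:duh}
u^z(t,\cdot)=P_{T-t}\big[g(\cdot,z_T)\big]+\int_t^TP_{s-t}\big[H(\cdot,v^z(s,\cdot),z_s)\big]\,ds .
\end{equation}
Then $\nabla u^z=v^z$, and $u^z$ is a classical solution of \eqref{eq:HJB}. The gradient of any bounded classical solution with bounded gradient is a fixed point of $F(z,0,\cdot)$, which gives uniqueness. This proves part 1. Integrating \eqref{eq:duh} against $\mu_0$ at $t=0$ shows that $\J$ is regular.

\subsection{The controlled diffusion}

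The drift $b^z(t,x)=\partial_pH(x,v^z(t,x),z_t)$ is bounded by $A_1$, and its derivatives in $x$ are bounded by constants. The map $z\mapsto b^z\in\mathcal Y$ is regular. For $b\in\mathcal Y$, let
\[
\mathcal E(b)=\exp\Big(\int_0^Tb(t,Y_t)\cdot dB_t-\frac12\int_0^T|b(t,Y_t)|^2\,dt\Big).
\]
Its derivative in the directions $\beta_1,\dots,\beta_j$ is $\mathcal E(b)$ times a universal polynomial in the variables
\[
\int_0^T\beta_i\cdot dB,\qquad\int_0^T\beta_i\cdot b\,dt,\qquad\int_0^T\beta_i\cdot\beta_{i'}\,dt .
\]
We have $\EE\,\mathcal E(b)^4\le e^{6T\|b\|^2}$. By the H\"older and Burkholder--Davis--Gundy inequalities, this derivative is bounded in $L^2$ by $C_j\prod_i\|\beta_i\|$ when $\|b\|\le A_1+1$. Taylor's formula along segments shows that these are Fr\'echet derivatives. Hence $z\mapsto\mathcal E(b^z)\in L^2$ is regular.

Girsanov's theorem and It\^o's formula give
\[
\Phi(z)_t=\EE\big[\varphi(Y_t)\,\mathcal E(b^z)\big],\qquad\frac{d}{dt}\Phi(z)_t=\EE\Big[\Big(\tfrac12\Delta\varphi(Y_t)+D\varphi(Y_t)\,b^z(t,Y_t)\Big)\mathcal E(b^z)\Big].
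\]
By (A1) and (A2), the right hand sides are sums of bounded linear and bilinear functions of $\mathcal E(b^z)$ and $b^z$, with values in $\Z$. This proves part 2.

For a unit vector $e$ in the range of $1-\Pi_0$, the Cauchy--Schwarz inequality gives
\[
\big|e\cdot(\Phi(z)_t-\Phi(z')_t)\big|\le(e^\top\Sigma_te)^{1/2}\,\big\|\mathcal E(b^z)-\mathcal E(b^{z'})\big\|_{L^2}\le C\,(e^\top\Sigma_te)^{1/2}\|z-z'\|.
\]
Taking the supremum over $e$ proves part 3.

\subsection{Derivatives in time}

Here constants may also depend on $\Gamma$. Write $\psi\in\mathcal S_i$ if the derivatives $\partial_t^lD_x^j\psi$ are continuous and bounded by $C_jN^l$, for all $l\le i$ and $j\ge0$. The class $\mathcal S_i$ is preserved by $N^{-1}\Delta$, because $|\Delta\psi|\le N|D^2\psi|$. By the Leibniz and chain rules, it is also preserved by the product $(\psi,b)\mapsto D\psi\,b$, and by substitution into the last two arguments of $H$ or $\partial_pH$.

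By assumption $z\in\mathcal S_r$, and by part 1, $u^z\in\mathcal S_0$. If $u^z\in\mathcal S_i$ with $i\le r$, then \eqref{eq:HJB} gives $N^{-1}\partial_tu^z\in\mathcal S_i$, so that $u^z\in\mathcal S_{i+1}$. It follows that $b^z\in\mathcal S_r$. Define
\[
\psi_0=\varphi,\qquad\psi_{i+1}=N^{-1}\big(\partial_t\psi_i+\tfrac12\Delta\psi_i+D\psi_i\,b^z\big).
\]
By induction, $\psi_i\in\mathcal S_{r+1-i}$ for $i\le r+1$. It\^o's formula gives $\Phi(z)^{(i)}_t=N^i\,\EE\psi_i(t,X^z_t)$, which proves part 4. \qed

\section{Monte Carlo solution of the decoupled problem}\label{app:B}

In this section, we prove Lemma \ref{lem:solver}. The recursion is that of \cite{EHJK,HJK}. A Gaussian weight has Euclidean norm of order $\sqrt N$, and this factor must not enter the recursion for the error. To avoid it, we estimate the Jacobian independently of the direction in which it is applied, and we measure its error one direction at a time.

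\subsection{The estimator}

Fix $z$ and $\tau$. Let $\chi(t,x)=\EE[\varphi(X^z_\tau)\mid X^z_t=x]$ for $t\le\tau$, and $\chi=0$ for $t>\tau$. Differentiating the flow of \eqref{eq:SDE} gives $\|D\chi\|\le A_1e^{T\|Db^z\|}\le C$. Set $w=(u^z,v^z,\chi)$, which takes values in $\RR^{1+N+K}$ and satisfies $\|w\|+\|Dw\|\le C$. The first and last components of $\int w(0,x)\mu_0(dx)$ are $\J(z)$ and $\Phi(z)_\tau$.

For a vector $\mathsf W=(\mathsf W^u,\mathsf W^v,\mathsf W^\chi)$ and a matrix $\mathsf D$ with the same three blocks of rows, define
\[
f(s,y,\mathsf W,\mathsf D)=\big(H,\ \partial_xH+\mathsf D^v\partial_pH,\ \mathsf D^\chi\partial_pH\big),
\]
where $H$ and its derivatives are evaluated at $(y,\mathsf W^v,z_s)$. Put $f_*(s,y)=f(s,y,w(s,y),Dw(s,y))$, which is bounded by a constant. We apply Duhamel's formula to \eqref{eq:HJB}, to its gradient and to the backward Kolmogorov equation for $\chi$. This gives
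\begin{equation}\label{eq:w}
w(t,x)=\EE\,\zeta(t,x)+\int_t^TP_{s-t}[f_*(s,\cdot)](x)\,ds,
\end{equation}
where
\[
\zeta(t,x)=\big(g(x+B_{T-t},z_T),\ \nabla_xg(x+B_{T-t},z_T),\ \mathbf 1_{t\le\tau}\,\varphi(x+B_{\tau-t})\big).
\]
A formula for $Dw$ follows by differentiating $\zeta$ and applying \eqref{eq:bismut} to the integral.

Fix an integer $\mathsf M\ge3$. For $t<T$ and a law $\nu$, we define estimators $(\mathsf W_j,\mathsf D_j)(t,\nu)$ of $\int(w,Dw)(t,x)\,\nu(dx)$ recursively, starting from $(\mathsf W_0,\mathsf D_0)=(0,0)$. Let $f_{-1}=0$. For $l\ge0$, let
\[
f_l(s,y)=f\big(s,y,\mathsf W_l(s,\delta_y),\mathsf D'_l(s,\delta_y)\big),
\]
where $\mathsf W_l$ and $\mathsf D'_l$ come from two \emph{independent} runs. For $j\ge1$, the pair $(\mathsf W_j,\mathsf D_j)(t,\nu)$ is the sum of the following independent averages.
\begin{enumerate}
\item The average of $\mathsf M^j$ independent copies of $(\zeta,D_x\zeta)(t,x)$, with $x\sim\nu$.
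\item For each $l=0,\dots,j-1$, the average of $\mathsf M^{j-l}$ independent copies of
\[
\Big(\gamma,\ \frac{\gamma\,B_{s-t}^\top}{s-t}\Big),\qquad\gamma=\frac{(f_l-f_{l-1})(s,x+B_{s-t})}{\rho(s)} .
\]
Here $x\sim\nu$, and $s\in(t,T)$ has the density $\rho(s)=\frac12\big((T-t)(s-t)\big)^{-1/2}$. The variables $x$, $s$, $B$ and the random numbers used for $f_l$ and $f_{l-1}$ are independent.
\end{enumerate}

\subsection{Error and cost}

Let $\mathsf e_j(t)$ be the supremum, over all laws $\nu$ and unit vectors $h$, of
\[
\EE\Big|\mathsf W_j(t,\nu)-\int w(t,\cdot)\,d\nu\Big|^2+\EE\Big|\Big(\mathsf D_j(t,\nu)-\int Dw(t,\cdot)\,d\nu\Big)h\Big|^2 .
\]
By (A1) and the bound on $Dw$, at any point $(s,y)$,
\[
|f_l-f_*|\le C|\mathsf W_l-w|+\big|(\mathsf D'_l-Dw)\,\partial_pH(y,\mathsf W^v_l,z_s)\big| .
\]
The vector $\partial_pH$ is bounded by $A_1$ and is independent of $\mathsf D_l'$. Therefore $\EE|f_l-f_*|^2(s,y)\le C\mathsf e_l(s)$. As $\EE(h\cdot B_{s-t})^2=s-t$, the weighted samples satisfy
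\begin{equation}\label{eq:second}
\EE\bigg[\frac{|f_l-f_*|^2(s,x+B_{s-t})}{\rho(s)^2}\Big(1+\frac{(h\cdot B_{s-t})^2}{(s-t)^2}\Big)\bigg]\le C\int_t^T(s-t)^{-1/2}\,\mathsf e_l(s)\,ds .
\end{equation}

The means of the averages in item 2 telescope. By \eqref{eq:w}, \eqref{eq:bismut} and Jensen's inequality, the squared bias of $(\mathsf W_j,\mathsf D_jh)$ is bounded by \eqref{eq:second} with $l=j-1$. The average in item 1 and the average with $l=0$ have variance at most $C\mathsf M^{-j}$. For $l\ge1$, we write $f_l-f_{l-1}=(f_l-f_*)-(f_{l-1}-f_*)$ and use \eqref{eq:second} twice. Altogether,
\[
\mathsf e_j(t)\le C\mathsf M^{-j}+C\sum_{l=0}^{j-1}\mathsf M^{-(j-1-l)}\int_t^T(s-t)^{-1/2}\,\mathsf e_l(s)\,ds .
\]
Put $y_j=\mathsf M^j\sup_te^{-\lambda'(T-t)}\mathsf e_j(t)$. Then $y_0\le C$ and
\[
y_j\le C+C\mathsf M\sqrt{\pi/\lambda'}\,\sum_{l<j}y_l .
\]
We choose $\lambda'$ so that the factor in front of the sum is $1$. This gives $y_j\le C2^j$, and so
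\begin{equation}\label{eq:mse}
\mathsf e_j(0)\le Ce^{\lambda'T}(2/\mathsf M)^j .
\end{equation}

Let $\mathsf c_j$ be the cost of one run, in units of $C((N+K)^2+\omega)$ operations, with $\mathsf c_{-1}=\mathsf c_0=0$. Then
\[
\mathsf c_j\le\mathsf M^j+\sum_{l=0}^{j-1}\mathsf M^{j-l}\,(1+2\mathsf c_l+2\mathsf c_{l-1}).
\]
The numbers $d_j=\mathsf c_j\mathsf M^{-j}$ satisfy $d_j\le1+j+4\sum_{1\le l<j}d_l$, so $\mathsf c_j\le(6\mathsf M)^j$ by induction. We fix $\mathsf M$, depending only on $\delta$, so that
\[
\frac{2\log(6\mathsf M)}{\log(\mathsf M/2)}\le2+\frac\delta4 .
\]
Let $j$ be the least integer for which the right hand side of \eqref{eq:mse} is at most $\eta^2/36$. Then $\mathsf c_j\le C\eta^{-2-\delta/4}$, and $\mathsf W_j(0,\mu_0)$ has error at most $\eta/3$ with probability at least $3/4$.

Finally, we make $C\log(1/\mathsf p)$ independent runs. By Hoeffding's inequality, with probability at least $1-\mathsf p$ more than half of them have error at most $\eta/3$. We return a result which lies within $2\eta/3$ of more than half of the results, or an arbitrary one if there is none. On the event above such a result exists, and its error is at most $\eta$. The comparisons cost $C(N+K)\log^2(1/\mathsf p)$ operations. \qed

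\end{document}
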